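\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{alg}{Algorithm}

\begin{document}

\title[Invisible conductivities via Schur's algorithm]{Invisible conductivity perturbations for the point electrode model via Schur's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chesnel, Hyv\"onen and Staboulis that finitely many point electrodes on the boundary of a planar domain fail to detect some isotropic perturbations of the unit conductivity. An explicit recursion attaches a layered conductivity to each small polynomial, in such a way that the relative measurements are exactly linear in the polynomial. The theorem then reduces to a homogeneous linear system with more unknowns than equations.
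\end{abstract}

\maketitle

\section{Introduction}

In {\em electrical impedance tomography} (EIT), currents are driven through the surface of a body $D$, and the resulting voltages are used to infer the coefficient $\sigma$ of the equation
\[
\mathrm{div}(\sigma\nabla u)=0\quad\mbox{in }D.
\]
When the electrodes are small, the experiment is well described by the {\em point electrode model} (PEM) \cite{HHH}. Its currents are combinations of Dirac masses, and its data are point values of the difference between the actual potential and a reference potential.

How much these data reveal depends on the number of electrodes. In the plane, the full Neumann-to-Dirichlet map determines a bounded and uniformly positive isotropic conductivity \cite{AP}. Countably infinitely many point electrodes suffice as well, if the conductivity equals one near the boundary \cite{HPS,Seis}. In the opposite direction, Chesnel, Hyv\"onen and Staboulis \cite{CHS} showed that any finite configuration of point electrodes misses some perturbation of the unit conductivity, which can be placed in a prescribed subdomain. Their proof, the only one we know of, has two parts. The first is a contraction argument that cancels the nonlinear terms of the measurements. It requires the products $\nabla u_i^0\cdot\nabla u_j^0$ of the reference fields to be linearly independent. The second part proves this independence by an analysis of singularities and a Liouville theorem for tempered distributions.

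The proof given here needs neither part, because we prescribe the data first and find the conductivity afterwards. Given $0<r<1$ and a small real polynomial $P$ with $P(0)=0$, we write down a radial conductivity in the unit disk, equal to one for $|z|>r$, which multiplies the $k$th Fourier mode of the boundary voltage by exactly $1+P(r^{2k})$. Every relative measurement is then a {\em linear} function of $P$, and finitely many linear functions on the space of such polynomials have a common nontrivial zero. Apart from the definition of the model, the argument uses one elementary recursion, separation of variables and a conformal map.

The recursion is not new. It is the algorithm of Schur \cite{Schur}, written for a numerator and a denominator separately. Its interpretation as layer stripping is classical in one-dimensional inverse scattering \cite{BK,YL} and in resistivity sounding \cite{Levy}; see \cite{Syl} for layer stripping in radial EIT. Our bound on the layers is an elementary small-data version of Baxter's theorem on the summability of Schur parameters \cite{Baxter}. Concentric coatings were used in \cite{AKLL} to cancel finitely many polarization tensors, and the existence of such coatings was proved in \cite{SD} by fixed point and degree arguments. A factorization of the radial Calder\'on problem into a linear and a nonlinear step is developed in \cite{DMMN}. What we add is the observation that layer stripping produces a linear family of exact data for perturbations with arbitrarily small support, and that this settles the invisibility problem.

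Section~\ref{sec:setting} recalls the model and Section~\ref{sec:scheme} contains the recursion. In Section~\ref{sec:2D} we compute the measurements, first in the disk and then in a general domain, and deduce the main result, Theorem~\ref{thm:main}. Section~\ref{sec:algo}, which is not part of the proof, turns the construction into an algorithm.

\section{Setting}
\label{sec:setting}

Throughout, $D\subset\R^2\simeq\C$ is a bounded, simply connected domain with $\mathscr{C}^\infty$-boundary, and the electrodes are distinct points $x_0,\dots,x_N\in\partial D$. We call $\sigma\in\mL^\infty(D)$ {\em admissible} if $\sigma\ge c>0$ and $\sigma-1$ has compact support in $D$. For a mean-free distribution $f$ on $\partial D$, let $u_f^\sigma$ be the solution, unique up to an additive constant, of
\[
\mathrm{div}(\sigma\nabla u)=0\quad\mbox{in }D,\qquad \nu\cdot\sigma\nabla u=f\quad\mbox{on }\partial D,
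\]
where $\nu$ is the outer unit normal (see \cite{HHH}). We write $u_f^0$ for the solution with the unit conductivity. All we shall use about $u_f^0$ is that it is harmonic in $D$.

The difference of the two potentials solves an ordinary variational problem. For $h$ harmonic in $D$, define $w=W_\sigma h\in\mH^1(D)/\R$ by
\begin{equation}\label{eq:W}
\int_D\sigma\nabla w\cdot\nabla v\,dx=\int_D(1-\sigma)\nabla h\cdot\nabla v\,dx\qquad\mbox{for all }v\in\mH^1(D).
\end{equation}
By the Lax--Milgram lemma, $W_\sigma$ is a well-defined linear map and
\begin{equation}\label{eq:LM}
\|W_\sigma h\|_{\mH^1(D)/\R}\le C\,\|\nabla h\|_{\mL^2(\supp(\sigma-1))}.
\end{equation}
Near $\partial D$, the function $w$ is harmonic with zero normal derivative, so it is smooth up to the boundary. Equation \eqref{eq:W} says that $h+w$ solves the conductivity equation and carries the same boundary current as $h$. Hence $u_f^\sigma-u_f^0=W_\sigma u_f^0$, and the relative Neumann-to-Dirichlet map is
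\[
(\Lambda^\sigma-\Lambda^0)f=(W_\sigma u_f^0)|_{\partial D}.
\]
With $\delta_n$ the Dirac mass at $x_n$, the PEM data form the matrix
\[
\mathscr{M}_{ij}(\sigma)=\langle\delta_i-\delta_0,(\Lambda^\sigma-\Lambda^0)(\delta_j-\delta_0)\rangle_{\partial D},\qquad i,j=1,\dots,N.
\]
We look for an admissible $\sigma\not\equiv1$ with $\mathscr{M}(\sigma)=0$.

\section{General scheme}
\label{sec:scheme}

Our conductivities will be constant on each of the annuli
\[
A_n=\{z\in\C\,|\,r^{n+1}<|z|<r^n\},\qquad n\ge0.
\]
Since the radii form a geometric sequence, the transmission conditions for the $k$th Fourier mode involve $k$ only through $t=r^{2k}$. They can therefore be solved for all modes at once, as identities between polynomials in $t$. These identities are \eqref{eq:trans} below, where the upper sign will express the continuity of the potential and the lower sign that of the current.

Let $\mathscr{P}$ be the space of real polynomials that vanish at the origin, and let $\|\cdot\|$ denote the sum of the absolute values of the coefficients.

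\begin{lemma}\label{lem:schur}
Let $P\in\mathscr{P}$ satisfy $q:=1-\|P\|>0$. There are polynomials $a_n,b_n\in\mathscr{P}$ with $\|a_n\|+\|b_n\|<1$ and numbers $c_n^\pm\in[q,q^{-1}]$, $n\ge0$, such that $a_0=b_0=P/2$, $c_0^\pm=1$ and
\begin{equation}\label{eq:trans}
c_{n+1}^\pm\big(1+a_{n+1}(t)\pm b_{n+1}(t)\big)=c_n^\pm\big(1+a_n(t)\pm b_n(t)/t\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $s_n=\|a_n\|+\|b_n\|$, so that $s_0=1-q$. Suppose that the $n$th terms are defined and that $s_n<1$. Write $b_n(t)/t=\alpha_n+\beta_n(t)$ with $\alpha_n\in\R$ and $\beta_n\in\mathscr{P}$. Then $|\alpha_n|<1$, and we set
\begin{equation}\label{eq:rec}
a_{n+1}=\frac{a_n-\alpha_n\beta_n}{1-\alpha_n^2},\qquad
b_{n+1}=\frac{\beta_n-\alpha_na_n}{1-\alpha_n^2},\qquad
c_{n+1}^\pm=(1\pm\alpha_n)\,c_n^\pm.
\end{equation}
Adding and subtracting gives $(1\pm\alpha_n)(a_{n+1}\pm b_{n+1})=a_n\pm\beta_n$, from which \eqref{eq:trans} follows. As $\|a_n\|+\|\beta_n\|=s_n-|\alpha_n|$, the triangle inequality yields
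\[
s_{n+1}\le\frac{s_n-|\alpha_n|}{1-|\alpha_n|},\qquad\mbox{that is,}\qquad 1-s_{n+1}\ge\frac{1-s_n}{1-|\alpha_n|}.
\]
In particular $s_{n+1}<1$, so the recursion continues. Iterating the last inequality, we get
\[
\prod_{l<n}(1-|\alpha_l|)\ge\frac{1-s_0}{1-s_n}\ge q.
\]
Since $1-|\alpha_l|\le1\pm\alpha_l\le(1-|\alpha_l|)^{-1}$, the products $c_n^\pm=\prod_{l<n}(1\pm\alpha_l)$ lie in $[q,q^{-1}]$.
\end{proof}

\section{Construction of invisible conductivities}
\label{sec:2D}

\subsection{The unit disk}

Let $B$ be the open unit disk and fix $0<r<1$. For $P$ as in Lemma~\ref{lem:schur}, define
\begin{equation}\label{eq:gamma}
\gamma_P=c_n^-/c_n^+\quad\mbox{in }A_n,\qquad n\ge0.
\end{equation}
Then $q^2\le\gamma_P\le q^{-2}$, and $\gamma_P=1$ for $|z|>r$. Thus $\gamma_P$ is admissible in $B$.

\begin{proposition}\label{prop:disk}
Let $P(t)=\sum_{m=1}^Kp_mt^m\in\mathscr{P}$ with $\|P\|<1$. For every harmonic function $h$ in $B$ we have, up to an additive constant,
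\begin{equation}\label{eq:disk}
(W_{\gamma_P}h)(z)=\sum_{m=1}^Kp_m\,h(r^{2m}z),\qquad z\in\partial B.
\end{equation}
Moreover, $\gamma_P\not\equiv1$ if $P\ne0$.
\end{proposition}

\begin{proof}
We allow complex-valued functions and begin with $h=z^k$, $k\ge1$. Write $\rho=|z|$ and $t=r^{2k}$, and define
\[
u=c_n^+\Big(1+a_n(t)+b_n(t)\,(r^n/\rho)^{2k}\Big)z^k\quad\mbox{in }A_n.
\]
In each annulus, $u$ is a linear combination of $z^k$ and $\bar z^{-k}$, hence harmonic, and
\[
\gamma_P\,\rho\,\partial_\rho u=k\,c_n^-\Big(1+a_n(t)-b_n(t)\,(r^n/\rho)^{2k}\Big)z^k\quad\mbox{in }A_n.
\]
The factor $(r^n/\rho)^{2k}$ increases from $1$ on the outer circle of $A_n$ to $1/t$ on the inner one. So \eqref{eq:trans} states precisely that $u$ and $\gamma_P\partial_\rho u$ are continuous across every interface. The bounds in Lemma~\ref{lem:schur} give $|u|\le C\rho^k$ and $|\nabla u|\le C\rho^{k-1}$ with $C$ independent of $n$, so $u$ extends to a Lipschitz function on $\overline B$. Finally, since $a_0=b_0=P/2$,
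\[
u=(1+P(t))\,z^k\quad\mbox{and}\quad\partial_\rho u=kz^k=\partial_\rho h\qquad\mbox{on }\partial B.
\]

For $v\in\mathscr{C}^\infty(\overline B)$, add up Green's formulas on $A_0,\dots,A_{n-1}$. The interface terms cancel, and the term on the circle $\rho=r^n$ is $O(r^n)$. Letting $n\to\infty$, we obtain
\[
\int_B\gamma_P\nabla u\cdot\nabla v\,dx=\int_{\partial B}v\,\partial_\rho h\,ds=\int_B\nabla h\cdot\nabla v\,dx.
\]
By density, $w=u-h$ solves \eqref{eq:W} in $B$. Therefore
\begin{equation}\label{eq:mode}
W_{\gamma_P}z^k=P(r^{2k})\,z^k\qquad\mbox{on }\partial B,
\end{equation}
which is \eqref{eq:disk} for $h=z^k$.

By conjugation and linearity, \eqref{eq:disk} holds for all harmonic polynomials. A general $h$ is the limit of its Taylor polynomials in $\mathscr{C}^1(\{|z|\le r\})$. By \eqref{eq:LM} and the trace theorem, both sides of \eqref{eq:disk} pass to the limit in $\mL^2(\partial B)$ modulo constants. Both limits are continuous, so the identity holds pointwise.

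If $\gamma_P\equiv1$, then $W_{\gamma_P}=0$. By \eqref{eq:mode}, $P$ then has infinitely many zeros, so $P=0$.
\end{proof}

\subsection{General planar domains}

Let $\Om\Subset D$ be a nonempty open set. By the Riemann mapping theorem there is a conformal map $\Phi$ of $D$ onto $B$ that sends some point of $\Om$ to the origin. Because $\partial D$ is smooth, $\Phi$ extends to a smooth diffeomorphism of $\overline D$ onto $\overline B$ \cite[Chapter~3]{Pom}. Fix $r\in(0,1)$ so small that $\{|z|\le r\}\subset\Phi(\Om)$, and put
\[
\sigma_P=\gamma_P\circ\Phi.
\]
This conductivity is admissible and $\supp(\sigma_P-1)\subset\Om$. Harmonicity and both integrals in \eqref{eq:W} are conformally invariant, whence $W_{\sigma_P}(h\circ\Phi)=(W_{\gamma_P}h)\circ\Phi$. Applying Proposition~\ref{prop:disk} to $h=u_f^0\circ\Phi^{-1}$, we find, up to an additive constant,
\begin{equation}\label{eq:linear}
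\big((\Lambda^{\sigma_P}-\Lambda^0)f\big)(x)=\sum_{m=1}^Kp_m\,u_f^0\big(\Phi^{-1}(r^{2m}\Phi(x))\big),\qquad x\in\partial D.
\end{equation}
The right-hand side is linear in $P$, and the theorem of \cite{CHS} follows.

\begin{theorem}\label{thm:main}
Let $D\subset\R^2$ be a bounded, simply connected domain with $\mathscr{C}^\infty$-boundary, let $x_0,\dots,x_N\in\partial D$ be distinct, and let $\Om\Subset D$ be a nonempty open set. There exists $\sigma\in\mL^\infty(D)$ with $\sigma\ge c>0$, $\sigma\not\equiv1$ and $\supp(\sigma-1)\subset\Om$ such that
\[
\mathscr{M}_{ij}(\sigma)=0\qquad\mbox{for all }i,j=1,\dots,N.
\]
Consequently, for every current $f=\sum_{n=0}^NI_n\delta_n$ with $\sum_{n=0}^NI_n=0$, the relative potential $u_f^\sigma-u_f^0$ takes the same value at all electrodes. One can also make $\|\sigma-1\|_{\mL^\infty(D)}$ arbitrarily small.
\end{theorem}

\begin{proof}
Take $K=N^2+1$. By \eqref{eq:linear}, there are real $N\times N$ matrices $G_1,\dots,G_K$, independent of $P$, such that
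\begin{equation}\label{eq:system}
\mathscr{M}(\sigma_P)=p_1G_1+\dots+p_KG_K\qquad\mbox{whenever }\|P\|<1.
\end{equation}
As $K>N^2$, these matrices are linearly dependent. Choose $(p_1,\dots,p_K)\ne0$ for which the sum vanishes, and scale it so that $\|P\|<1$. Then $\sigma=\sigma_P$ satisfies $\mathscr{M}(\sigma)=0$, and $\sigma\not\equiv1$ by Proposition~\ref{prop:disk}. The assertion on general currents holds because $f=\sum_{j=1}^NI_j(\delta_j-\delta_0)$. The last assertion follows by scaling $P$ further, since $(1-\|P\|)^2\le\sigma\le(1-\|P\|)^{-2}$.
\end{proof}

\begin{remark}\label{rem:general}
Nothing about Dirac masses was used. Given any mean-free distributions $f_1,g_1,\dots,f_L,g_L$ on $\partial D$, the same proof with $K=L+1$ produces $\sigma\not\equiv1$ such that $\langle g_l,(\Lambda^\sigma-\Lambda^0)f_l\rangle_{\partial D}=0$ for all $l$. This includes currents for which the products of the reference fields are linearly dependent, such as $\cos\theta$ and $\sin\theta$ on the unit circle.
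\end{remark}

\section{Algorithmic implementation}
\label{sec:algo}

The matrices in \eqref{eq:system} are available in closed form. With $z_n=\Phi(x_n)$, the reference potential for $f=\delta_j-\delta_0$ is $\pi^{-1}\ln(|\Phi-z_0|/|\Phi-z_j|)$, as recalled in \cite[Section~4]{CHS}. Hence
\begin{equation}\label{eq:G}
(G_m)_{ij}=\frac1\pi\ln\frac{|r^{2m}z_i-z_0|\,|r^{2m}z_0-z_j|}{(1-r^{2m})\,|r^{2m}z_i-z_j|}.
\end{equation}
These matrices are symmetric, so $K=N(N+1)/2+1$ is already enough.

\begin{alg}
Choose $\Phi$ and $r$, and form $G_1,\dots,G_K$ by \eqref{eq:G}. Find a solution of $\sum_mp_mG_m=0$ with $0<\sum_m|p_m|<1$. Run \eqref{eq:rec} from $a_0=b_0=P/2$ and $c_0^\pm=1$, and assign the conductivity $c_n^-/c_n^+$ to the layer $\Phi^{-1}(A_n)$.
\end{alg}

The degrees of $a_n$ and $b_n$ never exceed $K$. Each layer is thus obtained exactly from the previous one in $O(K)$ arithmetic operations, and no boundary value problem has to be solved. For example, for two electrodes at $\pm1$ on the unit circle one may take
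\[
P(t)=\varepsilon\,(\ell_2\,t-\ell_1\,t^2),\qquad\ell_m=\ln\frac{1+r^{2m}}{1-r^{2m}},\qquad0<|\varepsilon|<\frac1{\ell_1+\ell_2}.
\]

\section{Concluding remarks}

We have exhibited a family of layered conductivities on which the relative Neumann-to-Dirichlet map is linear in the parameters, so that invisibility for finitely many measurements follows by counting dimensions. The conductivities have a special shape: they are radial in a conformal coordinate, with infinitely many layers in general. The scheme of \cite{CHS} retains the advantage that the leading profile of the perturbation can be chosen with great freedom. It also applies in higher dimensions and to other reference conductivities whenever its independence hypothesis can be verified, whereas the present construction is tied to the constant conductivity in the plane.

\end{document}
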